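\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of multidimensional scenery reconstruction
with a branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a random scenery on $\Z^d$ whose colors are reported by the particles
of a branching random walk. Matzinger, Pachon and Popov proved that, with at
least $2d+1$ i.i.d.\ uniform colors, these reports a.s.\ determine the scenery
up to equivalence. We give a short proof of their theorem and of its version for
a finite box. Instead of reconstructing lines and assembling them, we name each
site by the set of words that can be read from it. A single test on triples of
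words finds these names in the observations.
\end{abstract}

\section{Introduction}
A \emph{scenery} is a coloring $\xi$ of $\Z^d$ with $\kappa$ colors. A random
walker reports the colors it visits, but never its position, and the
\emph{scenery reconstruction problem} is to recover $\xi$ from this report. One
can only hope to do so up to an isometry of the lattice, and Lindenstrauss
\cite{Lin} showed that even this fails for some sceneries. The colors are
therefore taken to be i.i.d.\ and uniform.

For $d=1$, Matzinger proved that reconstruction is a.s.\ possible with three
colors \cite{Mat3} and with two \cite{Mat2}. For $d=2$, L\"owe and Matzinger
\cite{LM} proved it for very large $\kappa$. For $d\geq3$ a single walker misses
most sites, which suggests using a branching random walk. Popov and Pachon
\cite{PP} did so with particles that see a window around their position.

Matzinger, Pachon and Popov \cite{MPP} removed the window, for every $d$ and
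every $\kappa\geq2d+1$. Their algorithm decides which observed strings come from
short straight paths, assembles these into long lines as in DNA sequencing,
selects a line near the origin, and determines by a case analysis which lines
are neighbors.

Here we prove their theorem without reconstructing any lines. We compute names
for the positions of certain particles, and fold the genealogical tree by
identifying particles with the same name. The folded tree is a piece of the
colored lattice. The proof consists of two union bounds and a few lines about
inclusions of sets, and its only outside ingredient is the local central limit
theorem.

Several ideas are borrowed. The estimate in Lemma~\ref{pin} is a form of the
``diamond trick'' of \cite{MPP}, and Lemma~\ref{cover} extends from paths to
trees a covering statement made there; we prove both in full. The time scales
$\sqrt n$, $n^2$, $n^4$ and the plan of gluing finite boxes also come from
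\cite{MPP}. Naming a state by the set of words that can follow a synchronizing
word is classical in symbolic dynamics, where it gives the Fischer cover
\cite{Fis}, \cite[Section~3.3]{LiMa}.

The subject is related to the problem of distinguishing two given sceneries
\cite{BK} and to the $T,T^{-1}$-problem of ergodic theory \cite{Kal}; see the
survey \cite{dHS}. Recently Nguyen \cite{Ngu} determined how many colors are
needed when the graph is finite and is itself the unknown.

\section{Model and Statement of Results}
Let $d\geq1$, and let $\xi(z)$, $z\in\Z^d$, be independent and uniform on
$\{0,\dots,\kappa-1\}$. The branching random walk is independent of $\xi$ and
begins with one particle at the origin. At every step each particle is replaced
by two children with probability $b$ and by one child with probability $1-b$,
and each child jumps to a uniformly chosen neighbor of its parent's position.
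All these choices are independent.

Let $G$ be the genealogical tree, $G_{\leq t}$ its subtree of generations at
most $t$, and $N_t$ the size of generation $t$. Write $S(v)$ for the position of
$v\in G$. As in \cite{MPP}, the \emph{observations} are the tree $G$ with the
coloring
\[
 \chi(v)=\xi(S(v)),
\]
and $\chi_t$ is the restriction of $\chi$ to $G_{\leq t}$. The positions are not
observed.

An \emph{isometry} of $\Z^d$ permutes the coordinates, changes some of their
signs, and translates. Two colorings of $\Z^d$, or of boxes, are
\emph{equivalent}, written $\sim$, if an isometry carries one onto the other.

\begin{theorem}[\cite{MPP}]\label{main}
Let $b\in(0,1)$ and $\kappa\geq2d+1$. There is a measurable map $\Lambda$ from
observations to sceneries such that $P(\Lambda(\chi)\sim\xi)=1$.
\end{theorem}

We first reconstruct a finite box near the origin.

\subsection{Main Ideas}
Put $|x|=\sum_i|x_i|$, $\K_x(s)=(x+[-s,s]^d)\cap\Z^d$ and $\K(s)=\K_0(s)$. We
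regard boxes as nearest neighbor graphs. A \emph{homomorphism} of graphs is a
map that sends adjacent vertices to adjacent vertices. A \emph{path} of length
$k$ is a sequence $R_0,\dots,R_k$ of successively adjacent vertices, repetitions
being allowed. It \emph{generates} the string of their colors.

Fix a large integer $n$, let $\ell=\lceil n^{1/5}\rceil$, and call a string of
$\ell+1$ colors a \emph{word}. For $x\in\Z^d$, let $W_\xi(x)$ be the set of
words generated by paths starting at $x$. For $v\in G_{\leq n^4}$, let
$W_\chi(v)$ be the set of words generated by paths in $G_{\leq n^4}$ starting at
$v$; these paths may go both up and down the tree. The sets $W_\chi(v)$ are
observed. Since $S$ is a homomorphism which preserves colors,
\begin{equation}\label{incl}
 W_\chi(v)\subseteq W_\xi(S(v)).
\end{equation}
With $e_1,\dots,e_d$ the standard basis and $e\in\{\pm e_1,\dots,\pm e_d\}$, set
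\[
 r(x,e)=\xi(x)\,\xi(x+e)\cdots\xi(x+\ell e),\qquad
 p_x=r(x,e_1),\qquad q_x=r(x,-e_1).
\]

The words $p_x$ and $q_x$ are read by running away from $x$ in opposite
directions. A walker who starts elsewhere cannot catch up with both runners. For
this reason, with high probability, no other site of a large box can generate
both words.

Now a branching vertex of $G$ has three neighbors. If two of the three
directions generate $p_x$ and $q_x$, the vertex must sit at $x$, and the third
direction is free to generate any word of $W_\xi(x)$. Collecting these third
words gives the whole set $W_\xi(x)$, which serves as the name of $x$. We do not
know which pairs of words are of the form $(p_x,q_x)$, but we need not find out:
every pair that passes the test below produces a correct name.

\subsection{The algorithm $\Lambda^n$ for a finite box}
\begin{enumerate}
\item \textbf{First phase: finding markers.} Say that three words, not
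necessarily distinct, \emph{meet} if some $W_\chi(v)$ contains all three. For
words $p,q$ let
\[
 F(p,q)=\{u:\ p,q,u\text{ meet}\}.
\]
The pair $(p,q)$ is a \emph{marker} if every three words of $F(p,q)$ meet.

\item \textbf{Second phase: folding the tree.} For each $v\in G_{\leq n^2}$ such
that $W_\chi(v)$ contains both words of some marker, choose one such marker
$(p,q)$ and give $v$ the \emph{name} $F(p,q)$. Let $\Gamma$ be the graph whose
vertices are the names given, two names being joined if they belong to adjacent
vertices of the tree. Color each name by the common first letter of its words.

\item \textbf{Third phase: reading off a box.} Choose an injective homomorphism
$\varphi:\K(4n)\to\Gamma$ such that $\varphi(0)$ is the name of a vertex of
$G_{\leq\sqrt n}$. The output $\Lambda^n(\chi_{n^4})$ gives each $z\in\K(4n)$
the color of $\varphi(z)$. If there is no such $\varphi$, the output is
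identically $0$.
\end{enumerate}
All choices are made by a fixed rule. There are countably many finite colored
trees, so $\Lambda^n$ is measurable.

\begin{theorem}\label{finite}
Let $b\in(0,1)$ and $\kappa\geq2d+1$. There is $C>0$ such that, for all large
$n$,
\[
 P\Big[\Lambda^n(\chi_{n^4})\sim\xi_{\K_x(4n)}
 \text{ for some }x\in\K(\sqrt n)\Big]\geq1-\exp(-Cn^{1/5}).
\]
\end{theorem}

Here $\xi_A$ is the restriction of $\xi$ to $A$. The corresponding result in
\cite{MPP} has the same boxes and observation time, with error bound
$\exp(-C(\ln n)^2)$. We prove Theorem~\ref{finite} in Section~\ref{sfinite} and
deduce Theorem~\ref{main} in Section~\ref{sinfinite}.

\section{Proof of Theorem \ref{finite}}\label{sfinite}
Throughout, $n$ is large, and $c,C$ are positive constants depending only on
$d,b,\kappa$.

\subsection{The two events}
The first event concerns only the scenery, and the second only the walk.

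\begin{lemma}\label{pin}
Let $A^n$ be the event that, for all $x,y\in\K(n^4)$, if $p_x,q_x\in W_\xi(y)$
then $y=x$. Then
\[
 P(A^n)\geq1-(2n^4+1)^{2d}(2d/\kappa)^\ell.
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{diamond}
 P\big(r(x,e)\in W_\xi(y)\big)\leq(2d/\kappa)^\ell
 \qquad\text{if }|x+\ell e-y|>\ell.
\end{equation}
Fix a path $R$ of length $\ell$ starting at $y$. For $0\leq i\leq\ell$ the
triangle inequality gives $|x+ie-y|>i$. So $x+ie$ is not among the sites
$R_0,\dots,R_i$ and $x,\dots,x+(i-1)e$, and its color is independent of theirs.
Given that $\xi(R_j)=\xi(x+je)$ for all $j<i$, the same equality for $j=i$
therefore has probability $1/\kappa$. Thus $R$ generates $r(x,e)$ with
probability $\kappa^{-\ell-1}$. Summing over the $(2d)^\ell$ paths proves
\eqref{diamond}.

If $y\neq x$, choose $e=\pm e_1$ with $e\cdot(x-y)\geq0$. Then
$|x+\ell e-y|=|x-y|+\ell>\ell$, so \eqref{diamond} applies to $p_x$ or to $q_x$.
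Now sum over $x$ and $y$.
\end{proof}

Let $H$ be a rooted tree. A \emph{lift} of a homomorphism $f:H\to\Z^d$ is a map
$g:H\to G$ which sends the children of each vertex $h$ to children of $g(h)$ and
satisfies $S\circ g=f$.

\begin{lemma}\label{cover}
Let $m$ be a large integer, and let $H$ have $k\leq m$ edges and at most two
children per vertex. Let $B(H,m)$ be the event that every homomorphism
$f:H\to\K(5m)$ has a lift with values in $G_{\leq m^2}$. Then
\[
 P(B(H,m))\geq1-Cm^{2d}(4d^2/b)^k(1-b/2)^m.
\]
\end{lemma}

\begin{proof}
Given $N_t$, we have $N_{t+1}=N_t(1+X)$ with $X\in[0,1]$ of mean $b$. Since
$1/(1+X)\leq1-X/2$, induction gives $E[1/N_m]\leq(1-b/2)^m$.

We use the following consequence of the local central limit theorem
\cite[Theorem~1.2.1]{Law}. For fixed $K$ and large $s$, simple random walk from
$0$ is at $z$ after $s$ steps with probability at least $c(K,d)s^{-d/2}$,
provided that $|z|\leq K\sqrt s$ and $|z|\equiv s\pmod2$.

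Fix $f$, let $z$ be the image of the root, and condition on the process up to
time $m$. Each particle of generation $m$ is within distance $6dm$ of $z$.
Follow one line of descent from it for $\lfloor m^2/2\rfloor$ or
$\lfloor m^2/2\rfloor+1$ steps, as parity requires. This is a simple random
walk, so it ends at $z$ with probability at least $cm^{-d}$. From there a lift
of $f$ grows with probability at least $(b/2d)^k$: it suffices that at most $k$
prescribed particles branch and that $k$ prescribed jumps occur. All this is
over by time $m^2$.

So each of the $N_m$ particles independently produces a lift with probability at
least $\rho=cm^{-d}(b/2d)^k$. The probability that $f$ has no lift in
$G_{\leq m^2}$ is at most
\[
 E\big[(1-\rho)^{N_m}\big]\leq E\Big[\frac1{\rho N_m}\Big]
 \leq\rho^{-1}(1-b/2)^m.
\]
There are at most $(10m+1)^d(2d)^k$ maps $f$.
\end{proof}

Now let $H$ have the shape of the letter H: a middle edge with two legs of length
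$\ell$ attached to each of its ends. Root it at a leaf. Let $B^n$ be the event
that $B(H,m)$ holds for the three values $m=n^2$, $n$ and
$\lfloor n^{1/4}\rfloor$. Since $k=4\ell+1=o(n^{1/4})$ and $\kappa>2d$, the two
lemmas give
\begin{equation}\label{prob}
 P(A^n\cap B^n)\geq1-\exp(-Cn^{1/5}).
\end{equation}
On $B^n$, the three values of $m$ yield, respectively:
\begin{itemize}
\item[(B1)] If $x\in\K(n^2)$, then every three words of $W_\xi(x)$ meet.
\item[(B2)] For every edge $xy$ of $\K(4n)$ there is an edge $vw$ of
$G_{\leq n^2}$ with $S(v)=x$, $S(w)=y$, $p_x,q_x\in W_\chi(v)$ and
$p_y,q_y\in W_\chi(w)$.
\item[(B3)] Some $v\in G_{\leq\sqrt n}$ has $S(v)=0$ and $p_0,q_0\in W_\chi(v)$.
\end{itemize}
For (B1), send one end of the middle edge to $x$, lay the three branches leaving
it along paths that generate the three words, extend to a homomorphism on $H$,
and lift. For (B2), send the middle edge to $xy$, lay the four legs along the
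straight paths in the directions $\pm e_1$, and lift. For (B3), do the same with
an edge at the origin.

The rest of the argument is deterministic.

\subsection{First and second phases}
\begin{lemma}[The first phase works]\label{names}
Suppose that $A^n\cap B^n$ holds, and let $x\in\K(n^2)$.
\begin{itemize}
\item[(a)] $F(p_x,q_x)=W_\xi(x)$, and $(p_x,q_x)$ is a marker.
\item[(b)] If $(p,q)$ is any marker with $p,q\in W_\xi(x)$, then
$F(p,q)=W_\xi(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (B1), $W_\xi(x)\subseteq F(p,q)$ whenever $p,q\in W_\xi(x)$. We prove the
reverse inclusions.

(a) If $p_x,q_x,u\in W_\chi(v)$, then all three words lie in $W_\xi(S(v))$ by
\eqref{incl}. By $A^n$ we have $S(v)=x$, so $u\in W_\xi(x)$. Hence
$F(p_x,q_x)=W_\xi(x)$, and the pair is a marker by (B1).

(b) Let $u\in F(p,q)$. The words $p_x,q_x$ also belong to $F(p,q)$, and $(p,q)$
is a marker, so $p_x,q_x,u$ meet. Thus $u\in F(p_x,q_x)=W_\xi(x)$.
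\end{proof}

\begin{lemma}[The second phase works]\label{fold}
On $A^n\cap B^n$, every named vertex $v$ has the name $W_\xi(S(v))$. The
correspondence $W_\xi(x)\leftrightarrow x$ identifies $\Gamma$, with its colors,
with a subgraph of $\Z^d$ containing all vertices and edges of $\K(4n)$.
\end{lemma}

\begin{proof}
A named vertex has $S(v)\in\K(n^2)$, so the first assertion follows from
\eqref{incl} and Lemma~\ref{names}(b). By $A^n$, the sets $W_\xi(x)$ with
$x\in\K(n^2)$ are distinct. Hence two named vertices have the same name exactly
when they have the same position. Adjacent vertices of $G$ have adjacent
positions, and the words of $W_\xi(x)$ begin with $\xi(x)$, so $\Gamma$ is a
correctly colored subgraph of $\Z^d$. Finally, the vertices in (B2) are named, by
Lemma~\ref{names}(a).
\end{proof}

\subsection{Third phase}
It remains to recall that a box fits into the lattice only in the obvious ways.

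\begin{lemma}\label{rigid}
Every injective homomorphism $\varphi:\K(4n)\to\Z^d$ is the restriction of an
isometry.
\end{lemma}

\begin{proof}
A unit square is sent to a $4$-cycle, and every $4$-cycle of $\Z^d$ is a unit
square. Comparing opposite sides shows that $\varphi(z+e_i)-\varphi(z)$ depends
only on $i$ and $z_i$; call it $a_i(z_i)$. Comparing adjacent sides shows that
$a_i(s)\perp a_j(t)$ for $i\neq j$ and all $s,t$. So the vectors $a_i(0)$ form a
basis of signed coordinate vectors, and $a_i(s)=\pm a_i(0)$. Injectivity rules
out $a_i(s+1)=-a_i(s)$, so each $a_i$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Suppose that $A^n\cap B^n$ holds, and view $\Gamma$ as a subgraph of $\Z^d$ by
Lemma~\ref{fold}. The vertex in (B3) is named, by Lemma~\ref{names}(a). So the
inclusion of $\K(4n)$ in $\Gamma$ is a possible choice in the third phase.
Whichever map is actually chosen, it extends by Lemma~\ref{rigid} to an isometry
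$\varphi_n$, and $\varphi_n(0)$ is the position of a particle of generation at
most $\sqrt n$. Therefore
\begin{equation}\label{output}
 \Lambda^n(\chi_{n^4})=\xi\circ\varphi_n\ \text{ on }\K(4n),
 \qquad\varphi_n(0)\in\K(\sqrt n).
\end{equation}
Together with \eqref{prob}, this proves the theorem.
\end{proof}

\section{The infinite scenery: Proof of Theorem \ref{main}}\label{sinfinite}
Write $\xi^n=\Lambda^n(\chi_{n^4})$, extended by $0$ outside $\K(4n)$. To align
consecutive pieces, look for an isometry $\theta$ such that
\begin{equation}\label{glue}
 \theta(\K(n))\subseteq\K(4n+4),\qquad
 \xi^{n+1}\circ\theta=\xi^n\ \text{ on }\K(n).
\end{equation}
Let $\theta_n$ be this isometry if there is exactly one, and the identity
otherwise. Put $\psi_n=\theta_{n-1}\circ\cdots\circ\theta_1$ and
\[
 \Lambda(\chi)(z)=\lim_{n\to\infty}\xi^n(\psi_n(z)),
\]
with the value $0$ if the limit does not exist. Each term depends on finitely
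many generations, so $\Lambda$ is measurable.

By \eqref{prob} and the Borel--Cantelli lemma, a.s.\ $A^n$ and \eqref{output}
hold for all large $n$. We claim that then
$\theta_n=\varphi_{n+1}^{-1}\circ\varphi_n$ for all large $n$. This isometry
satisfies \eqref{glue}, because
\[
 \varphi_n(\K(n))\subseteq\K(2n)\subseteq\varphi_{n+1}(\K(4n+4)).
\]
Conversely, if $\theta$ satisfies \eqref{glue}, then
$\xi\circ\varphi_{n+1}\circ\theta=\xi\circ\varphi_n$ on $\K(n)$. Paths of length
$\ell$ from a site $z\in\K(1)$ stay in $\K(n)$, so
$W_\xi(\varphi_{n+1}(\theta(z)))=W_\xi(\varphi_n(z))$. Both sites lie in
$\K(n^4)$, so they are equal by $A^n$. An isometry is determined by its values
on $\K(1)$, and the claim follows.

Hence $\varphi_{n+1}\circ\psi_{n+1}=\varphi_n\circ\psi_n$ for all large $n$.
Call this isometry $\varphi$. For fixed $z$ and large $n$, the site
$\psi_n(z)=\varphi_n^{-1}(\varphi(z))$ lies in $\K(4n)$, so
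$\xi^n(\psi_n(z))=\xi(\varphi(z))$. Thus $\Lambda(\chi)=\xi\circ\varphi$ a.s.\qed

\section{A complement: observing only the color records}
The proofs are now complete. They use the branchings of the observed tree,
whereas the algorithm of \cite{MPP} happens to use only the strings generated by
lines of descent. We show here that $\Gamma$ can also be built from this smaller
amount of data. The uniqueness test below is that of the first phase in
\cite{MPP}; a formula for distances replaces their assembly of lines.

\begin{proposition}
Theorems \ref{main} and \ref{finite} remain true, with a modified algorithm, if
at each time $t$ one observes only the set of strings generated by the lines of
descent from generation $0$ to generation $t$.
\end{proposition}

\begin{proof}
By \eqref{diamond}, and by Lemma~\ref{cover} applied to a path, the following
hold with probability at least $1-\exp(-Cn^{1/5})$.
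\begin{itemize}
\item[(i)] If $x,y\in\K(n^4)$ and $r(x,e)\in W_\xi(y)$, then
$|x+\ell e-y|\leq\ell$.
\item[(ii)] For $m=n^2,n,\lfloor n^{1/4}\rfloor$, every path in $\K(5m)$ of
length at most $6d\ell$ is followed by a line of descent by time $m^2$.
\end{itemize}
A string $w$ of $k+1$ colors is a \emph{bridge of length $k$} from a word $p$ to
a word $q$ if, by time $n^4$, some line of descent generates $p$ backwards, then
$w$, then $q$, with successive pieces overlapping in one letter. The lattice
path along which it generates $w$ is a \emph{witness}. By (i), a witness of
length $k$ for a bridge from $r(x,e)$ to $r(y,e')$, where $x,y\in\K(n^4)$,
\begin{equation}\label{extend}
 \text{extends to a path from $x+\ell e$ to $y+\ell e'$ of length at most }
 k+2\ell.
\end{equation}
Let $L=(d+1)\ell$. Call $w$ a \emph{rod} if, for some $p$ and $q$, it is the
only bridge of length $2L$ from $p$ to $q$, and this bridge is seen by time
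$n^2$.

\emph{Straight paths give rods.} Take the straight path from $x$ to $y=x+2Le$,
with midpoint in $\K(4n)$. By (ii), it witnesses a bridge from $r(x,-e)$ to
$r(y,e)$ by time $n^2$, and by time $\sqrt n$ if the midpoint is $0$. By
\eqref{extend}, there is no other witness of length $2L$, because the only path
of length at most $2L+2\ell$ from $x-\ell e$ to $y+\ell e$ is the straight one.

\emph{Rods come from straight paths.} Let $R$ witness, by time $n^2$, the bridge
defining a rod. Some step $e$ occurs in $R$ more than $\ell$ times. Suppose that
a step $e'\neq e$ also occurs. Reorder the steps of $R$ in two ways, one
beginning with $\ell+1$ steps $e$ and the other with $e'$. The endpoints do not
change, so by (ii) both paths give bridges from $p$ to $q$. From time $1$ on,
the first path generates $r(R_0+e,e)$. By (i) the second does not, since
$|(\ell+1)e-e'|=\ell+2$. This contradicts uniqueness.

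\emph{Distances.} The two words read outwards from the middle letter of a rod,
its \emph{arms}, are thus $r(x,\pm e)$, where $x\in\K(n^2)$ is the midpoint of
$R$. Take two rods with arms $r(x,\pm e)$ and $r(y,\pm e')$, and let
$k\in\{0,1\}$. If $|x-y|\leq k$, then by (ii) there is a bridge of length at
most $k$ from each arm of the first to each arm of the second. Conversely,
suppose that these four bridges exist. Choose the signs so that $e\neq e'$,
$e\cdot(x-y)\geq0$ and $e'\cdot(y-x)\geq0$. Then \eqref{extend} gives
\[
 |x-y|+2\ell=|(x+\ell e)-(y+\ell e')|\leq k+2\ell,
\]
so $|x-y|\leq k$.

We can therefore tell which rods have equal midpoints and which have adjacent
midpoints. Identify the former, join the latter, and color each rod by its
middle letter. This gives a correctly colored subgraph $\Gamma$ of $\Z^d$
containing $\K(4n)$. Run the third phase, with $\varphi(0)$ given by a rod whose
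defining bridge is seen by time $\sqrt n$. As before, we obtain \eqref{output}.
Since (i) implies $A^n$, Section~\ref{sinfinite} applies unchanged.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BK}
\textsc{Benjamini, I.} and \textsc{Kesten, H.} (1996)
Distinguishing sceneries by observing the scenery along a random walk path.
\textit{J. Anal. Math.} \textbf{69}, 97--135.

\bibitem{Fis}
\textsc{Fischer, R.} (1975)
Sofic systems and graphs.
\textit{Monatsh. Math.} \textbf{80}, 179--186.

\bibitem{dHS}
\textsc{den Hollander, F.} and \textsc{Steif, J.E.} (2006)
Random walk in random scenery: a survey of some recent results.
\textit{Dynamics \& Stochastics}, IMS Lecture Notes Monogr. Ser. \textbf{48},
53--65.

\bibitem{Kal}
\textsc{Kalikow, S.A.} (1982)
$T,T^{-1}$ transformation is not loosely Bernoulli.
\textit{Ann. of Math.} \textbf{115}, 393--409.

\bibitem{Law}
\textsc{Lawler, G.F.} (1991)
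\textit{Intersections of Random Walks.} Birkh\"auser, Boston.

\bibitem{LiMa}
\textsc{Lind, D.} and \textsc{Marcus, B.} (1995)
\textit{An Introduction to Symbolic Dynamics and Coding.}
Cambridge University Press.

\bibitem{Lin}
\textsc{Lindenstrauss, E.} (1999)
Indistinguishable sceneries.
\textit{Random Structures Algorithms} \textbf{14}, 71--86.

\bibitem{LM}
\textsc{L\"owe, M.} and \textsc{Matzinger, H.} (2002)
Scenery reconstruction in two dimensions with many colors.
\textit{Ann. Appl. Probab.} \textbf{12}, 1322--1347.

\bibitem{Mat3}
\textsc{Matzinger, H.} (1999)
Reconstructing a three-color scenery by observing it along a simple random walk
path. \textit{Random Structures Algorithms} \textbf{15}, 196--207.

\bibitem{Mat2}
\textsc{Matzinger, H.} (2005)
Reconstructing a two-color scenery by observing it along a simple random walk
path. \textit{Ann. Appl. Probab.} \textbf{15}, 778--819.

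\bibitem{MPP}
\textsc{Matzinger, H.}, \textsc{Pachon, A.} and \textsc{Popov, S.} (2017)
Reconstruction of a multidimensional scenery with a branching random walk.
\textit{Ann. Appl. Probab.} \textbf{27}, 651--685. arXiv:1511.00973.

\bibitem{Ngu}
\textsc{Nguyen, T.-M.} (2026)
Graph reconstruction from the colours observed along a random walk.
arXiv:2612.09407.

\bibitem{PP}
\textsc{Popov, S.} and \textsc{Pachon, A.} (2011)
Scenery reconstruction with branching random walk.
\textit{Stochastics} \textbf{83}, 107--116.
\end{thebibliography}

\end{document}
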